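\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the dimension barrier\\ for uniform Gaussian approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ i.i.d.\ centered random vectors in $\R^d$ whose coordinates have variances bounded away from zero and bounded absolute moments of order $m>2$. \cite{Kock26} proved that no statistic, randomized or not, has a uniform Gaussian approximation with the population covariance or correlation matrix unless
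\[
 \log(d)=o\big(n^{(m-2)/(3m-2)}\big).
\]
We give a short, self-contained proof of this theorem at full strength. The hard distributions are two-way arrays $(V_u+Y_j)$ built from independent scalars, and a sparse random set of the $Y_j$ has inflated variance. Neither dependent blocks nor extreme-value theory are needed. The argument gives one fixed-$n$ inequality that covers both Gaussian targets and all regimes of the theorem.
\end{abstract}

\section{Introduction}
This article gives an elementary proof of the dimension barrier of \cite{Kock26}, which limits the dimension in which any statistic can be uniformly approximated by a Gaussian vector under finite moments.

Suppose that $X_1,\ldots,X_n$ are independent draws from a centered distribution $P$ on $\R^d$ with covariance matrix $\Sigma$ and correlation matrix $\Sigma_0$. We allow $d=d_n$ to grow with $n$, and $\gamma_A$ stands for the centered Gaussian law with covariance matrix $A$. A large literature, running from \cite{CCK13} to \cite{CCKK22,CCKK26}, compares the law of $n^{-1/2}\sum_{i=1}^nX_i$ with $\gamma_\Sigma$. If the coordinates only have $m$ bounded moments, this approximation can fail when $d$ is polynomial in $n$, cf.\ \cite{ZW17} and \cite{KP24}. So can the approximation of self-normalized sums by $\gamma_{\Sigma_0}$, cf.\ \cite{SZ26}. Trimmed and winsorized means, on the other hand, tolerate exponentially large $d$, cf.\ \cite{Resende24} and \cite{KP25}.

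The main result of \cite{Kock26}, his Theorem~3.1, bounds what any change of statistic can achieve. For either target, a uniform approximation requires
\begin{equation}\label{eq:barrier}
 \log(d)=o\big(n^{(m-2)/(3m-2)}\big).
\end{equation}
He also shows that winsorized means attain \eqref{eq:barrier} for $m\le4$, and attain it up to a power of $\log(n)$ for $m>4$. We do not revisit these upper bounds. The barrier is discussed in \cite{SZ26} and \cite{CC26}, whose own lower bounds concern particular statistics, and we know of no proof other than the original one.

That proof uses a three-index array in which rare perturbations hit whole blocks of coordinates at once. It computes the resulting block covariance matrices and separates the Gaussian maxima by Gumbel limits along a subsequence, with centering sequences that depend on the target. This raises the following question.
\begin{quote}
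\emph{Are the dependent blocks and the extreme-value theory needed for the barrier?}
\end{quote}
They are not. Our proof of Theorem~\ref{thm:main} below is simpler in three respects.
\begin{enumerate}
\item[(i)] An observation is a $k\times k$ array built additively from $2k$ independent scalars. Its Gaussian target is obtained by replacing each scalar with a normal variable of the same variance, so no covariance matrix is computed.
\item[(ii)] The Gumbel limits give way to the two-line inequality $\Phi(y+x)\geq\Phi(y)^{\exp(-xy)}$, $x,y\geq0$, for the standard normal cdf $\Phi$. One threshold serves both targets.
\item[(iii)] The outcome is a bound for fixed $n$, Theorem~\ref{thm:finite}, from which every asymptotic assertion can be read off.
\end{enumerate}

Several ingredients are borrowed. From \cite{Kock26} we keep the comparison of a baseline with a mixture, the Rademacher variables perturbed by spikes of probability about $\log(d)/n$, and the additive form that splits a Gaussian maximum into two maxima. What replaces his blocks is the sparse mixture of \cite{Ingster97} and \cite{DJ04}, with its usual second-moment bound; see \cite{AW15} for count data. That a covariance perturbation of size $s^2$ can move Gaussian orthant probabilities by order $s\log(d)$ is known from the sharpness of Proposition~2.1 in \cite{CCKK22}.\footnote{As we recall it, the example in their supplement is also an additive two-way Gaussian array. The bound on shifted normal tails behind (ii) is standard.} No result of these papers is invoked in the proof of Theorem~\ref{thm:main}.

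\section{The setting}
We use the model and notation of \cite{Kock26}. The constants $m\in(2,\infty)$ and $0<b_1<b_2<\infty$ are fixed. The class $\mc P_d^0=\mc P_d^0(b_1,b_2,m)$ consists of the Borel probability measures $P$ on $\R^d$ such that, for $j=1,\ldots,d$,
\[
 \int x_j\,P(dx)=0,\qquad \int x_j^2\,P(dx)\geq b_1^2\qquad\text{and}\qquad\int|x_j|^m\,P(dx)\leq b_2^m.
\]
The covariance and correlation matrices of $P$, which may be singular, are $\Sigma(P)$ and $\Sigma_0(P)$.

A procedure is a Markov kernel $\mathsf K$ from $(\R^d)^n$ to $\R^d$, and $\mathfrak K_{n,d}$ is the set of all procedures. A procedure may use $n,d,b_1,b_2$ and $m$, but it is the same for all $P$. Its output has law
\[
 (\mathsf KP^{\otimes n})(A)=\int\mathsf K(A,x)\,P^{\otimes n}(dx).
\]
An ordinary statistic $T$ corresponds to letting $\mathsf K(\cdot,x)$ be the point mass at $T(x)$. For $\Gamma\in\{\Sigma,\Sigma_0\}$, the smallest uniform error achievable for the coordinate maximum is
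\[
 \mc E_{n,d}(\Gamma):=\inf_{\mathsf K\in\mathfrak K_{n,d}}\ \sup_{P\in\mc P_d^0}\ \sup_{t\in\R}
 \Big|(\mathsf KP^{\otimes n})\big((-\infty,t]^d\big)-\gamma_{\Gamma(P)}\big((-\infty,t]^d\big)\Big|.
\]
Every lower bound on $\mc E_{n,d}(\Gamma)$ also applies to the error over all hyperrectangles.

\section{Necessity of \texorpdfstring{$\log(d)=o(n^{(m-2)/(3m-2)})$}{the growth condition}}
Write $\alpha:=(m-2)/(3m-2)$. The following statement is Theorem~3.1 of \cite{Kock26}.

\begin{theorem}\label{thm:main}
Let $d=d_n\geq2$ and $\Gamma\in\{\Sigma,\Sigma_0\}$.
\begin{enumerate}
\item[(a)] If $\limsup_{n\to\infty}\log(d)/n^\alpha>0$, then $\limsup_{n\to\infty}\mc E_{n,d}(\Gamma)>0$.
\item[(b)] If $\limsup_{n\to\infty}\log(d)/n^\alpha=\infty$, then $\limsup_{n\to\infty}\mc E_{n,d}(\Gamma)\geq1/2$.
\item[(c)] If $\log(d)/n^\alpha$ has a limit in $(0,\infty]$, then $\liminf_{n\to\infty}\mc E_{n,d}(\Gamma)>0$. If the limit is infinite, then $\liminf_{n\to\infty}\mc E_{n,d}(\Gamma)\geq1/2$.
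\end{enumerate}
\end{theorem}

The complete proof is in Appendix~\ref{sec:proof}. It also recovers the refinement in Theorem~A.1 of \cite{Kock26}: the approximation fails on a single orthant, common to all procedures, whose endpoint is at most $2\sqrt{\log(d)}$ for $\Gamma=\Sigma_0$ and $2b_1\sqrt{\log(d)}$ for $\Gamma=\Sigma$.

\subsection{Sketch of proof of Theorem~\ref{thm:main}}
Take $b_1=1$ and $k\approx\sqrt d$. An observation is the array $(V_u+Y_j)_{u,j\leq k}$, where the $V_u$ are random signs and the $Y_j$ are symmetric spikes (Step~1). Under the baseline, each spike occurs with probability $p\asymp\log(k)/n$. The moment bound permits spikes of height of order $p^{-1/m}$, and hence of standard deviation $s\asymp p^{1/2-1/m}$.

Under the alternative, about $k^{1/3}$ randomly chosen $Y_j$ occur $100$ times as often, which multiplies their standard deviation by $10$. Since $k^{1/3}$ is far below $\sqrt k$, the sample does not reveal this change (Step~2). But since $k^{1/3}$ is still a power of $k$, the change shifts the maximum of the Gaussian target by order $s\sqrt{\log(k)}$. The maximum of $k$ independent standard normals fluctuates on the scale $1/\sqrt{\log(k)}$, so the Gaussian probabilities are separated (Step~3) once
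\[
 s\log(k)\asymp\Big(\frac{\log(k)}{n^\alpha}\Big)^{(3m-2)/(2m)}
\]
is bounded away from zero. No procedure can then be accurate under both the baseline and the alternative (Step~4).

\section{Conclusion}
The barrier \eqref{eq:barrier} has a simple source. A sparse increase in the frequency of independent rare spikes is invisible in the data, yet it moves the Gaussian maximum. A second-moment computation and elementary normal tail bounds turn this into the full theorem of \cite{Kock26}, for both targets and all randomized procedures.

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:main} and a fixed-\texorpdfstring{$n$}{n} refinement}\label{sec:proof}
Put
\[
 \ell:=\min\{\log(d),n\},\qquad a:=\min\Big\{\frac{b_2}{b_1}-1,\frac1{10}\Big\}\qquad\text{and}\qquad
 \psi(x):=\frac{\exp(-e^{-x})-\exp(-e^{x})}{2}.
\]
The function $\psi$ is strictly increasing, with $\psi(0)=0$ and $\psi(x)\to1/2$ as $x\to\infty$.

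\begin{theorem}\label{thm:finite}
There is a universal constant $\ell_0$ with the following property. If $\ell\geq\ell_0$, then for some $\tau\in[0,2\sqrt{\log(d)}]$ the orthants $A^{\Sigma}:=(-\infty,b_1\tau]^d$ and $A^{\Sigma_0}:=(-\infty,\tau]^d$ satisfy
\begin{equation}\label{eq:finite}
 \sup_{P\in\mc P_d^0}\big|(\mathsf KP^{\otimes n})(A^\Gamma)-\gamma_{\Gamma(P)}(A^\Gamma)\big|
 \geq\psi\bigg(\frac a{2000}\Big(\frac{\ell}{n^\alpha}\Big)^{\frac{3m-2}{2m}}\bigg)-e^{-\ell/20}
\end{equation}
for every $\mathsf K\in\mathfrak K_{n,d}$ and both $\Gamma\in\{\Sigma,\Sigma_0\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\kappa>0$ and that $\log(d_n)\geq\kappa n^\alpha$ for all $n$ in an infinite set $N\subseteq\N$. As $0<\alpha<1$, we have $\ell\geq\kappa n^\alpha$ for all large $n\in N$, and \eqref{eq:finite} gives
\[
 \liminf_{n\to\infty,\ n\in N}\mc E_{n,d}(\Gamma)\geq\psi\Big(\frac a{2000}\,\kappa^{\frac{3m-2}{2m}}\Big)>0.
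\]
In (a), such a set $N$ exists for some $\kappa$. In (b), one exists for every $\kappa$, and we let $\kappa\to\infty$. In (c), $N$ can be taken to contain all large integers, for every $\kappa$ below the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $k:=\lfloor e^{\ell/2}\rfloor$ and $[k]:=\{1,\ldots,k\}$, so that $k^2\leq d$ and $\log(k)\leq n$. Below, ``for large $k$'' always means that $k$ exceeds a universal constant, which we ensure through the choice of $\ell_0$. In particular, we may assume that $\log(k)\geq\ell/3>0$.

\medskip
\noindent\textbf{Step 1: A family of two-way arrays.}
Set
\[
 p:=\frac{\log(k)}{10^5\,n}\leq10^{-5},\qquad h:=a(100p)^{-1/m},\qquad
 s:=h\sqrt p=\frac a{10}(100p)^{\frac12-\frac1m}\leq\frac1{100}.
\]
For $r\in\{1,10\}$, let $\nu_r$ put mass $r^2p/2$ on each of $h$ and $-h$, and the remaining mass on $0$. Given $\theta\in\{1,10\}^k$, take independent variables $V_1,\ldots,V_k,Y_1,\ldots,Y_k$, with $V_u$ uniform on $\{-1,1\}$ and $Y_j\sim\nu_{\theta_j}$. Let $P_\theta$ be the law of the array
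\begin{equation}\label{eq:array}
 \big(b_1(V_u+Y_j)\big)_{u,j\in[k]},
\end{equation}
extended to a vector in $\R^d$ by $d-k^2$ copies of its first entry.

We have $\E Y_j=0$, $\E Y_j^2=\theta_j^2s^2$ and $\|Y_j\|_m\leq h(100p)^{1/m}=a$. Thus entry $(u,j)$ is centered, has variance $b_1^2(1+\theta_j^2s^2)\geq b_1^2$, and has $L^m$-norm at most $b_1(1+a)\leq b_2$. Hence $P_\theta\in\mc P_d^0$ for every $\theta$.

The baseline is $\theta=\one:=(1,\ldots,1)$. The alternative is a random vector $\vartheta\in\{1,10\}^k$ with independent entries and $\P(\vartheta_j=10)=\eps:=k^{-2/3}$.

\medskip
\noindent\textbf{Step 2: The sample does not reveal the alternative.}
We claim that, for large $k$ and every Borel function $\varphi:(\R^d)^n\to[0,1]$,
\begin{equation}\label{eq:close}
 \Big|\int\varphi\,dP_{\one}^{\otimes n}-\E\int\varphi\,dP_{\vartheta}^{\otimes n}\Big|\leq k^{-1/10}.
\end{equation}
The sample is a function, not depending on $\theta$, of the signs $V_{i,u}$ and spikes $Y_{i,j}$ that make up the observations $i=1,\ldots,n$. After averaging over $\vartheta$, the $k$ columns $(Y_{1,j},\ldots,Y_{n,j})$ are still independent of each other and of the signs, and each has law $(1-\eps)\nu_1^{\otimes n}+\eps\nu_{10}^{\otimes n}$. The likelihood ratio of the signs and spikes with respect to the baseline is therefore
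\[
 L=\prod_{j=1}^k\big(1+\eps(L_j-1)\big),\qquad\text{where}\qquad L_j:=\prod_{i=1}^n\frac{d\nu_{10}}{d\nu_1}(Y_{i,j}).
\]
Write $\E_{\one}$ for expectation under the baseline. There the $L_j$ are i.i.d.\ with mean one, and
\[
 \E_{\one}L_j^2=\Big(\frac{(100p)^2}{p}+\frac{(1-100p)^2}{1-p}\Big)^n
 =\Big(1+\frac{99^2p}{1-p}\Big)^n\leq e^{10^4np}=k^{1/10}.
\]
Consequently, for large $k$,
\[
 \E_{\one}(L-1)^2\leq\big(1+\eps^2k^{1/10}\big)^k-1\leq\exp\big(k^{-7/30}\big)-1\leq k^{-1/5}.
\]
The left-hand side of \eqref{eq:close} is at most $\E_{\one}|L-1|$, so the Cauchy--Schwarz inequality proves the claim.

\medskip
\noindent\textbf{Step 3: The Gaussian target does reveal it.}
Let $Z_1,\ldots,Z_k,\zeta_1,\ldots,\zeta_k$ be independent standard normals, independent of $\vartheta$, and put $M:=\max_{u\in[k]}Z_u$. Define $t$ and $\tau$ by
\[
 \Phi(t)^k=e^{-1}\qquad\text{and}\qquad\tau:=(1+3s)t.
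\]
Write $\overline\Phi:=1-\Phi$. Since $\overline\Phi(t)\sim1/k$ as $k\to\infty$, and $\log\overline\Phi(x)\sim-x^2/2$ as $x\to\infty$, we have
\[
 t\sim\sqrt{2\log(k)},\qquad\overline\Phi(2t)=k^{-4+o(1)}\qquad\text{and}\qquad\overline\Phi(t/2)=k^{-1/4+o(1)}.
\]
These quantities depend on $k$ alone. Recalling that $s\leq1/100$, we get for large $k$ that $0\leq\tau\leq2\sqrt{\log(d)}$, that $(1-s)t^2\geq\log(k)$, and that
\begin{equation}\label{eq:exceptional}
\begin{aligned}
 \P\Big(\max_{j\in[k]}\zeta_j>2t\Big)&\leq k\overline\Phi(2t)\leq\frac1k,\\
 \P\Big(\max_{j\in[k]}\vartheta_j\zeta_j\leq5t\Big)&\leq\big(1-\eps\overline\Phi(t/2)\big)^k\leq\exp\big(-k^{1/12+o(1)}\big)\leq\frac1k.
\end{aligned}
\end{equation}

Replacing $V_u$ by $Z_u$ and $Y_j$ by $s\theta_j\zeta_j$ in \eqref{eq:array} gives a centered Gaussian array with the same covariances. Repeated coordinates add no constraint, so
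\[
 g(\theta):=\gamma_{\Gamma(P_\theta)}(A^\Gamma)=\P\big(M+s\theta_j\zeta_j\leq\omega_j\tau\text{ for all }j\in[k]\big),
\]
where $\omega_j=1$ if $\Gamma=\Sigma$ and $\omega_j=(1+\theta_j^2s^2)^{1/2}$ if $\Gamma=\Sigma_0$. In both cases, $s\leq1/100$ gives
\[
 (1+3s)t\leq\omega_j\tau\leq(1+50s^2)(1+3s)t\leq(1+4s)t.
\]
For $\theta=\one$, all $k$ constraints hold if $M\leq t+st$ and $\max_j\zeta_j\leq2t$. For any $\theta$, if all constraints hold and $\max_j\theta_j\zeta_j>5t$, then $M\leq t-st$. By \eqref{eq:exceptional}, therefore,
\begin{equation}\label{eq:two}
 g(\one)\geq\Phi(t+st)^k-\frac1k\qquad\text{and}\qquad\E g(\vartheta)\leq\Phi(t-st)^k+\frac1k.
\end{equation}

To compare these bounds, let $x,y\geq0$ and $\rho:=e^{-xy}\in(0,1]$. Integrating $e^{-(z+x)^2/2}\leq\rho e^{-z^2/2}$ over $z\geq y$ shows that $\overline\Phi(y+x)\leq\rho\overline\Phi(y)$. By the weighted arithmetic--geometric mean inequality,
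\begin{equation}\label{eq:shift}
 \Phi(y+x)\geq1-\rho+\rho\Phi(y)\geq\Phi(y)^{\rho}.
\end{equation}
Apply \eqref{eq:shift} with $x=st$, first for $y=t$ and then for $y=t-st$. Both times $xy\geq s(1-s)t^2\geq D:=s\log(k)$, so that $\rho\leq e^{-D}$. Since $\Phi(t)^k=e^{-1}$, we obtain
\[
 \Phi(t+st)^k\geq\exp(-e^{-D})\qquad\text{and}\qquad\Phi(t-st)^k\leq\exp(-e^{D}).
\]
Together with \eqref{eq:two}, this yields
\begin{equation}\label{eq:separate}
 g(\one)-\E g(\vartheta)\geq2\psi(D)-\frac2k.
\end{equation}

\medskip
\noindent\textbf{Step 4: Combining the two bounds.}
Fix $\mathsf K\in\mathfrak K_{n,d}$, and denote the left-hand side of \eqref{eq:finite} by $\delta$. With $\varphi:=\mathsf K(A^\Gamma,\cdot)$, Step~1 gives $|\int\varphi\,dP_\theta^{\otimes n}-g(\theta)|\leq\delta$ for every $\theta$. Hence $g(\one)-\E g(\vartheta)\leq2\delta+k^{-1/10}$ by \eqref{eq:close}. Comparing with \eqref{eq:separate}, we find for large $k$ that
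\[
 \delta\geq\psi(D)-k^{-1}-\tfrac12k^{-1/10}\geq\psi(D)-e^{-\ell/20}.
\]
Finally, $\log(k)\geq\ell/3$ and $30\sqrt{3000}<2000$ give
\[
 D=\frac a{10}\Big(\frac{\log(k)}{1000\,n}\Big)^{\frac12-\frac1m}\log(k)
 \geq\frac a{2000}\cdot\frac{\ell^{\frac32-\frac1m}}{n^{\frac12-\frac1m}}
 =\frac a{2000}\Big(\frac\ell{n^\alpha}\Big)^{\frac{3m-2}{2m}},
\]
which proves \eqref{eq:finite}.
\end{proof}

\begin{remark}
The constant $1/2$ in Theorem~\ref{thm:main} cannot be raised. Consider the procedure that ignores the data and returns $(R,\ldots,R)$ or $(-R,\ldots,-R)$ with equal probability, where $R>0$. Its error is at most $1/2$ at every threshold below $R$. At the other thresholds its error is at most $d\,\overline\Phi(R/\max\{b_2,1\})$, which is below $1/2$ for large $R$. Thus $\mc E_{n,d}(\Gamma)\leq1/2$ for all $n$ and $d$.
\end{remark}

\end{document}
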